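\documentclass[pre]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Number of Branches and Fractal Dimension of Three-Dimensional Dendrites\\ in a Coupled Map Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
An inequality between the mass and the number of branches is proved for three-dimensional dendrites in a coupled map lattice. If $K$ distinct branches cross a region of size $r$ below the diffusion length, the mass around that region is at least of order $\sqrt{K}\,r^2/\sqrt{\ln r}$. The fractal dimension therefore satisfies $D_f\ge 2$, and the exponent of the size distribution of sidebranches satisfies $\tau\ge 6-2D_f$. We also relate $\tau$ to the $f(\alpha)$ spectrum, and prove the mass inequality for diffusion-limited aggregation.
\end{abstract}
\maketitle

\section{Introduction}
A crystal growing from a weakly supersaturated solution develops stems, sidebranches, and finer branches on the sidebranches. The pattern resembles diffusion-limited aggregation (DLA) \cite{WS} and shows several power laws. Li and Beckermann measured such laws for the envelope and volume of succinonitrile dendrites \cite{LB}. Kishinawa et al.\ found a power law for the heights of sidebranches in quasi-two-dimensional crystals \cite{KHS}. Sakaguchi, Gondou, and Honjo simulated three-dimensional dendrites with a coupled map lattice \cite{SGH}. They obtained a fractal dimension $D_f\simeq2.25$, a smallest singularity $\alpha_{min}\simeq1.24$ of the growth probability, and a nearly linear envelope. For branches grown from a line, they found a size distribution $p(h)\sim h^{-\tau}$ with $\tau\simeq1.35$. These quantities were measured separately. The scaling argument of R\'acz and Vicsek \cite{RV} would give $\tau=2$, but it assumes that every branch is self-similar with the dimension of the whole pattern.

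A few rigorous bounds are known for DLA. Kesten bounded the radius $R$ of a cluster of $S$ particles, and bounded the mass near the seed from below along a sequence of radii \cite{K87,K90}. In three dimensions, Lawler improved the radius bound to $R\le CS^{1/2}(\ln S)^{1/4}$ \cite{La}. Losev and Smirnov \cite{LS} derived it again from Halsey's formula for the increment of the capacity \cite{Ha}. A recent summary is given by Dembo and Junge \cite{DJ}. These radius bounds follow a single arm in a stationary diffusion field. The number of long branches was studied numerically by Schwarzer et al.\ \cite{Sc}, but to our knowledge it has not entered a rigorous bound on the mass.

In this study, we prove such a bound for the coupled map lattice of Ref.~\cite{SGH} without surface tension. The diffusion field is time dependent, all generations of sidebranches are included, and no self-similarity is assumed. The bound holds at every place and time, and for every realization of the noise. The use of capacity increments along a branch is taken from Refs.~\cite{Ha,LS}. The new steps are to share one capacity among many branches, to localize the estimate, and to control the delay of the diffusion field. One consequence is that $D_f=2.25$ and $\tau=1.35$ cannot both be asymptotic exponents of the same pattern.

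\section{Coupled Map Lattice and Chains of Crystal Sites}
We take the kinetic coefficient $c=1$ and the surface tension $\gamma=0$, which are the values used for the fractal dimension in Ref.~\cite{SGH}. On the cubic lattice we write
\[
\nabla^2f(y)=\sum_{z\sim y}\{f(z)-f(y)\},\qquad T=1+D\nabla^2,\qquad 0<D\le 1/6,
\]
where $z\sim y$ denotes nearest neighbors. The initial concentration is a constant $u_0\le1$, and the seed is arbitrary. The lattice may be infinite or periodic, or may have an outer boundary held at $u_0$.

Let $A_n$ consist of the crystal sites present before step $n$ and their nearest neighbors, which are the interface sites. Step $n\ge1$ is
\begin{equation}
\begin{array}{lll}
u_n(y)=Tu_{n-1}(y), & & y\notin A_n,\\[2pt]
u_n(y)=0, & m_n(y)=m_{n-1}(y)+d_n(y), & y\in A_n,
\end{array}
\label{model}
\end{equation}
where $d_n(y)=Tu_{n-1}(y)$ is the deposit. We use the convention that $u$ vanishes on the crystal as well as on the interface. An interface site crystallizes when $m$ reaches its threshold. The thresholds are arbitrary numbers in $[1-\Delta,1+\Delta]$ with $0\le\Delta<1$, and we put $\theta=1-\Delta$. Initially $m=0$, except that nonnegative values are allowed on $A_1$.

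Since $T$ is an averaging operator and $A_n$ increases, induction gives $0\le u_n\le u_{n-1}\le u_0$. Outside $A_n$ we have $D\nabla^2u_n=T(u_n-u_{n-1})$. Hence, away from the outer boundary and for $n\ge1$,
\begin{equation}
\nabla^2u_n\le0\quad\mbox{outside }A_n,\qquad D\nabla^2u_n=d_{n+1}\quad\mbox{on }A_n .
\label{super}
\end{equation}
A site overshoots its threshold by at most $u_0$. It receives at most $u_0$ in the next step and nothing afterward, because its neighbors are then empty. The total deposit on any site is thus at most $1+\Delta+2u_0\le4$.

Next we define branches. Let $s_y$ be the first step $n$ with $y\in A_n$, and let $t_y$ be the step at which $y$ crystallizes, with $t_y=0$ on the seed. A crystal site $y$ outside the seed has a neighbor $z$ with $t_z=s_y-1$. We choose one such neighbor and call it the parent of $y$. A \emph{chain} is a sequence of crystal sites outside the seed, each of which is the parent of the next. The waiting periods $[s_y,t_y]$ of the sites of a chain do not overlap.

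Let $B(r)$ be the ball of radius $r$ around a given site $x$, and let $S_n(r)$ be the number of crystal sites in it after step $n$. A chain \emph{crosses} $B(r)$ if it lies in $B(r)$ and its two ends are at least $r/2$ apart. We always assume that $B(4r)$ neither meets the outer boundary nor wraps around a period.

\section{Fractal Dimension and Number of Branches}
Our main result is the following.

\medskip\noindent
{\bf Theorem 1.} {\it There are positive constants $r_0,a_1,a_2$, depending only on $D$ and $\Delta$, with the following property. If $r_0\le r\le a_1/u_0$, and $K\ge1$ disjoint chains cross $B(r)$ after step $n$, then}
\begin{equation}
S_n(4r)\ge a_2\,\frac{\sqrt K\,r^2}{\sqrt\Lambda},\qquad \Lambda=\ln\left(2+\frac{r^2}{K}\right).
\label{main}
\end{equation}

\medskip
A chain advances at a velocity of at most order $u_0$, so $1/u_0$ is the order of the shortest diffusion length. The proof has five steps. Below, $C$ denotes a constant that depends only on $D$ and $\Delta$ and may change from line to line.

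We use three standard facts about the lattice Laplacian and random walks \cite{LL,HS}. The Green function of $-\nabla^2$ is asymptotic to a constant times $1/|z|$. A nonnegative harmonic function in $B(3r)$ varies by at most a factor $C$ in $B(2r+1)$ for large $r$ (Harnack's inequality). The diffusion kernel satisfies
\begin{equation}
T^t(z,y)\le C(1+t)^{-3/2}\exp\left\{-\frac{|z-y|^2}{C(1+t)}\right\}.
\label{heat}
\end{equation}

\medskip\noindent
{\it Step 1: Increment of the capacity.}
Put $\Omega=B(3r)$ and $F_k=A_k\cap B(r)$, and let $\partial\Omega$ be the set of outer neighbors of $\Omega$. Let $\phi_k$ be harmonic in $\Omega\setminus F_k$, with $\phi_k=0$ on $F_k$ and $\phi_k=1$ on $\partial\Omega$. For $y\in F_k$ we define
\[
e_k(y)=\nabla^2\phi_k(y),\qquad Q_k=\sum_{y\in F_k}e_k(y),\qquad p_k(y)=e_k(y)/Q_k .
\]
Thus $Q_k$ is the capacity of $F_k$ in $\Omega$. Green's identity $\sum_\Omega f\nabla^2g=\sum_\Omega g\nabla^2f$ holds for functions that vanish on $\partial\Omega$. For $1-\phi_{k-1}$ and $1-\phi_k$ it gives
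\[
Q_k-Q_{k-1}=\sum_{y\in F_k\setminus F_{k-1}}\phi_{k-1}(y)\,e_k(y).
\]
The maximum principle gives $\phi_k\le\phi_{k-1}$. For $y\in F_k\setminus F_{k-1}$, it follows that $e_k(y)\le\sum_{z\sim y}\phi_{k-1}(z)=6\phi_{k-1}(y)$. Therefore, when $F_{k-1}$ is not empty,
\[
\sum_{y\in F_k\setminus F_{k-1}}p_k(y)^2\le\frac{6(Q_k-Q_{k-1})}{Q_k^2}\le\frac6{Q_{k-1}}-\frac6{Q_k}.
\]
Let $p_y$ be the value of $p_k(y)$ at $k=s_y$. Since $e_k(y)$ decreases and $Q_k$ increases with $k$, we have $p_k(y)\le p_y$ for all $k\ge s_y$. Summing over $k$, we obtain
\begin{equation}
\sum_{y\in B(r),\;n_*<s_y<\infty}p_y^2\le\frac6{Q_{n_*}}
\label{sumrule}
\end{equation}
for any step $n_*$ at which $F_{n_*}$ is not empty.

\medskip\noindent
{\it Step 2: Sharing the capacity among the chains.}
On each of the $K$ chains, mark the first site at a distance of at least $r/4$ from the start. We call the part up to the mark the \emph{head}. More than $r/4-1$ sites follow the mark, and we call the first $\ell=\lfloor r/8\rfloor$ of them the \emph{tail}.

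Put $K'=\lceil K/2\rceil$, and let $n_*$ be the $K'$th smallest crystallization step of the marked sites. At least $K'$ heads are contained in $F_{n_*}$. At least $K'$ tails consist of sites with $s_y>n_*\ge1$, and we select $K'$ of these tails.

Each head meets at least $r/7$ lattice planes normal to some coordinate axis. At least $K/6$ of the heads in $F_{n_*}$ share the same axis. From each of them we take one site in every plane that it meets. This gives a set $Y\subset F_{n_*}$ of at least $Kr/42$ sites, with at most $K$ sites in each plane.

Let $\psi$ solve $-\nabla^2\psi=1_Y$ in $\Omega$ with $\psi=0$ on $\partial\Omega$. By the bound on the Green function, the sites in a plane at distance $i$ from $z$ contribute at most $C\min\{\sqrt K,K/(1+i)\}$ to $\psi(z)$. Summation over $i\le2r$ gives $\psi\le CK\Lambda$ in $B(r)$. Green's identity for $\psi$ and $1-\phi_{n_*}$ then yields
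\[
\frac{Kr}{42}\le|Y|=\sum_{y\in F_{n_*}}\psi(y)\,e_{n_*}(y)\le CK\Lambda\,Q_{n_*}.
\]
Together with Eq.~(\ref{sumrule}), this proves
\begin{equation}
\sum_{y\in\,\mathrm{selected\ tails}}p_y^2\le\frac{C\Lambda}{r}.
\label{tails}
\end{equation}

\medskip\noindent
{\it Step 3: Comparison with the local deposition rate.}
For $k\ge1$, let $v_k$ be harmonic in $\Omega\setminus F_k$, with $v_k=0$ on $F_k$ and $v_k=u_k$ on $\partial\Omega$. We show that
\begin{equation}
D\nabla^2v_k(y)\le C_1\,p_k(y)\,J_k\quad(y\in F_k),\qquad J_k=D\sum_{z\in A_k\cap\Omega}\nabla^2u_k(z),
\label{local}
\end{equation}
with a constant $C_1$.

Let $g$ be harmonic in all of $\Omega$ and equal to $u_k$ on $\partial\Omega$. Harnack's inequality gives $v_k\le g\le Cg(x)$ in $B(2r+1)$, where $x$ is the center. By the asymptotic form of the Green function, a random walk from outside $B(2r)$ ever enters $B(r)$ with probability at most $1/2+o(1)$. Hence $\phi_k\ge1/3$ on the outer neighbors of $B(2r)$ when $r_0$ is large. The maximum principle in $B(2r)\setminus F_k$ now gives $v_k\le Cg(x)\phi_k$, and so
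\begin{equation}
\nabla^2v_k(y)\le Cg(x)\,e_k(y).
\label{upper}
\end{equation}
On the other hand, Eq.~(\ref{super}) and Green's identity for $1-\phi_k$ and $u_k-g$ give
\[
\frac{J_k}{D}\ge\sum_\Omega(1-\phi_k)\nabla^2u_k=\sum_{z\in F_k}g(z)\,e_k(z)\ge\frac{g(x)\,Q_k}{C}.
\]
Eliminating $g(x)$ from Eq.~(\ref{upper}), we obtain Eq.~(\ref{local}).

By Eq.~(\ref{super}), $J_k$ is deposited in $\Omega$ at step $k+1$. Each site receives at most 4 in total, and each crystal site has six neighbors. Therefore
\begin{equation}
M\equiv\sum_{k=1}^{n-1}J_k\le28\,S_n(4r).
\label{mass}
\end{equation}

\medskip\noindent
{\it Step 4: Delay of the diffusion field.}
The actual field can exceed $v_k$, because it takes time to adjust to the growing crystal. Put $v_0\equiv u_0$. The boundary values $u_k$ decrease and the sets $F_k$ increase, so $v_k$ decreases with $k$. Define $\sigma_k=v_{k-1}-v_k$ in $\Omega$ and $\sigma_k=0$ elsewhere. Then
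\begin{equation}
\sigma_k\ge0,\qquad\sum_{k\ge1}\sigma_k(z)\le u_0\quad\mbox{for every }z.
\label{source}
\end{equation}

On the infinite lattice without absorption, let $w_0=0$ and $w_{k+1}=Tw_k+\sigma_{k+1}$. We claim that $u_k\le v_k+w_k$ on $\Omega\cup\partial\Omega$. This is clear for $k=0$, and on $F_k$ and $\partial\Omega$. At a site of $\Omega\setminus F_{k+1}$ the function $v_k$ is harmonic, so induction gives
\[
u_{k+1}\le Tu_k\le v_k+Tw_k=v_{k+1}+w_{k+1}.
\]
Using Eqs.~(\ref{super}) and (\ref{local}), we find for $y\in F_k$ that
\begin{equation}
d_{k+1}(y)=D\sum_{z\sim y}u_k(z)\le C_1\,p_y\,J_k+w_{k+1}(y).
\label{deposit}
\end{equation}

For a site $y$ of a selected tail $\Gamma$, define
\[
M_y=\sum_{k=s_y}^{t_y-1}J_k,\qquad\varepsilon_y=\sum_{k=s_y}^{t_y-1}w_{k+1}(y).
\]
Only one site of $\Gamma$ is waiting at any step. Thus $\sum_{y\in\Gamma}M_y\le M$. For the same reason, the formula $w_k=\sum_{i=1}^kT^{k-i}\sigma_i$ and Eqs.~(\ref{source}) and (\ref{heat}) give
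\[
\sum_{y\in\Gamma}\varepsilon_y\le u_0\sum_{z\in\Omega}\sum_{t\ge0}\max_{y\in\Gamma}T^t(z,y)\le Cu_0\sum_{z\in\Omega}\frac1{1+\mathrm{dist}(z,\Gamma)}.
\]
The tail is a lattice path of at most $r$ sites. For $1\le b\le4r$, at most $C(r/b+1)b^3\le Crb^2$ sites lie within distance $b$ of it. Summing over $b=1,2,4,\ldots$, we obtain
\begin{equation}
\sum_{y\in\Gamma}\varepsilon_y\le Cu_0r^2.
\label{delay}
\end{equation}
We choose $a_1$ so small that $u_0r\le a_1$ makes the right-hand side at most $\theta\ell/16$, and also ensures $u_0\le\theta/4$.

\medskip\noindent
{\it Step 5: Conclusion.}
A site of a selected tail starts with $m=0$ and must collect at least $\theta$. Its first deposit is at most $u_0$. Equation~(\ref{deposit}) therefore implies
\[
\theta\le u_0+C_1p_yM_y+\varepsilon_y .
\]
In each selected tail, at most $\ell/4$ sites have $\varepsilon_y>\theta/4$, and at most $\ell/4$ sites have $M_y>4M/\ell$. The remaining sites, at least $\ell/2$ in number, satisfy $p_y\ge\theta\ell/(8C_1M)$. Substitution into Eq.~(\ref{tails}) gives
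\[
\frac K2\cdot\frac\ell2\left(\frac{\theta\ell}{8C_1M}\right)^2\le\frac{C\Lambda}r .
\]
Hence $M^2\ge Kr^4/(C\Lambda)$. With Eq.~(\ref{mass}), this completes the proof of Theorem 1.

\medskip
We first apply the theorem with $K=1$. If $x$ is a crystal site at distance at least $r$ from the seed, its ancestors provide a chain that crosses $B(r)$. Every such ball, in the range of the theorem, therefore satisfies
\begin{equation}
S_n(4r)\ge\frac{r^2}{C\sqrt{\ln r}}.
\label{two}
\end{equation}
The same holds around a point seed once the radius of the crystal exceeds $r$. Throughout the paper, exponents refer to the range $1\ll r\ll1/u_0$ in the limit of small $u_0$. In this sense $D_f\ge2$, both for the whole dendrite and locally around each branch.

Next consider a dendrite of $S$ sites and maximum radius $R$. Fix $0<\epsilon<1$, and let $K(R)$ be the largest number of disjoint chains whose ends are at least $\epsilon R$ apart. Cut each chain when it first reaches distance $\epsilon R$ from its start. Each shortened chain crosses one of a bounded number of balls of radius $2\epsilon R$. When this radius is in the range of the theorem,
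\begin{equation}
K(R)\le C(\epsilon)\,\frac{S^2\ln R}{R^4}.
\label{global}
\end{equation}
If $S\sim R^{D_f}$ and $K(R)\sim R^\kappa$, then $\kappa\le2D_f-4$. A dendrite with $D_f=2.25$ has at most of order $R^{1/2}\ln R$ long branches.

The power of $K$ in Eq.~(\ref{main}) cannot be increased. A planar seed with $\Delta=0$, fed from a parallel boundary, grows as a flat front in which every column is a chain. Then $K$ is of order $r^2$ and $S_n(4r)$ is of order $r^3$, so Eq.~(\ref{main}) is attained up to a constant. For comparison, a paraboloid with a tip of lattice size has $K=1$ and $S\sim r^2$. A planar dendrite of dimension $3/2$, repeated along the third axis, has $K\sim r$ and $S\sim r^{5/2}$. Both also follow the law $S\sim\sqrt K\,r^2$.

\section{Relation to the $f(\alpha)$ Spectrum}
The number of chains also restricts the growth probability. Let $\delta M_k$ be the total deposit on the interface at step $k$. The growth probability of Ref.~\cite{SGH} is $P_k(y)=d_k(y)/\delta M_k$, and its partition function is $Z_q(k)=\sum_yP_k(y)^q$. For a period of growth that begins after the first step, define
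\[
M_{tot}=\sum_k\delta M_k,\qquad\overline{Z}_q=\frac1{M_{tot}}\sum_kZ_q(k)\,\delta M_k .
\]

Suppose that $K$ disjoint chains, each of at least $\ell$ sites, have all their waiting periods inside this period. Let $y(k)$ be the waiting site of one chain at step $k$. Then $\sum_kP_k(y(k))\,\delta M_k\ge\theta\ell$. For $q>1$, H\"older's inequality gives
\[
\sum_kP_k(y(k))^q\,\delta M_k\ge(\theta\ell)^q\,M_{tot}^{1-q}.
\]
Different chains have different waiting sites. Adding their contributions, we obtain
\begin{equation}
K(\theta\ell)^q\le M_{tot}^q\,\overline{Z}_q\qquad(q>1).
\label{holder}
\end{equation}
This inequality is exact for any $u_0$.

Every chain counted in $K(R)$ has one end at distance at least $\epsilon R/2$ from the point seed. About $\epsilon R/4$ consecutive sites at that end were formed after the radius reached $\epsilon R/4$. We apply Eq.~(\ref{holder}) to this last period of growth, and assume the usual scaling laws $M_{tot}\sim R^{D_f}$ and $\overline Z_q\sim R^{-(q-1)D_q}$. Then
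\begin{equation}
\kappa\le q(D_f-1)-(q-1)D_q\qquad(q>1).
\label{kq}
\end{equation}
If $D_f-1\le D_1$, as in the data of Ref.~\cite{SGH}, the infimum of the right-hand side is the Legendre transform $f(D_f-1)$. Thus
\begin{equation}
0\le\kappa\le f(D_f-1).
\label{kf}
\end{equation}

The case of one chain gives the familiar bound $\alpha_{min}\le D_f-1$, whose equality is the relation proposed by Turkevich and Scher \cite{TS}. Equation~(\ref{kf}) shows that the height of the spectrum at $D_f-1$ limits the number of long branches. If Halsey's relation $D_3=(D_f+1)/2$ \cite{Ha} is inserted into Eq.~(\ref{kq}) at $q=3$, we recover $\kappa\le2D_f-4$. Theorem 1 gives this bound without any assumption on the spectrum.

\section{Size Distribution of Sidebranches}
Consider a straight stem, such as a linear seed. A sidebranch consists of a site off the stem whose parent is on the stem, together with the descendants reached from it without returning to the stem. Its size is the largest distance from its first site. Let $N(h)$ be the number of sidebranches of size at least $h$ per unit length of the stem, at any fixed step.

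Divide the stem into segments of $h$ sites. Each counted sidebranch contains a chain, which we cut when it first reaches distance $h$ from its start. These chains are disjoint. Those rooted in one segment cross the ball of radius $2h$ around its center. We apply Theorem 1 to each segment and average, which gives
\begin{equation}
N(h)\le C\,\frac{\langle S(8h)^2\rangle\ln h}{h^5},\qquad r_0\le2h\le a_1/u_0 .
\label{size}
\end{equation}
Here $\langle\cdot\rangle$ is the average over the segments. Both sides refer to a single snapshot, so it is not necessary to know when the short branches stop growing.

Suppose that $\langle S(h)^2\rangle^{1/2}\sim h^{D_f}$ and $p(h)\sim h^{-\tau}$, so that $N(h)\sim h^{1-\tau}$, with amplitudes of order one. Equation~(\ref{size}) then requires
\begin{equation}
\tau\ge6-2D_f .
\label{tau}
\end{equation}
For a linear seed, the same bound holds if sidebranches are counted as connected pieces of the crystal after the seed is removed. Indeed, a piece of height $h$ contains the chain of ancestors of its highest site.

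For $D_f=2.25$, Eq.~(\ref{tau}) gives $\tau\ge1.5$. Conversely, $\tau=1.35$ requires $D_f\ge2.325$. In Ref.~\cite{SGH}, $D_f$ was measured with a point seed and $\tau$ in cross sections with a linear seed. Either one of the two values is not asymptotic, or they do not describe the same branches of the same pattern. We have not evaluated the constant $C$, so this conclusion concerns the exponents and does not contradict the finite data.

A definite value of $\tau$ follows under further assumptions. Suppose that the envelope is linear, as observed in Ref.~\cite{SGH}, and that the power law for $N(h)$ extends up to the envelope. A stem of length $R$ then carries about $R^{2-\tau}$ sidebranches of size proportional to $R$. This number must not tend to zero, and Eq.~(\ref{kf}) bounds it from above. Hence
\begin{equation}
2-f(D_f-1)\le\tau\le2 .
\end{equation}
The measured $\alpha_{min}\simeq1.24$ is very close to $D_f-1\simeq1.25$. If the spectrum ends at $\alpha=D_f-1$ with $f=0$, then $\tau=2$ exactly. This is the R\'acz--Vicsek value \cite{RV}, obtained here without assuming that individual branches are self-similar.

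The two-dimensional model with $D\le1/6$ is included as the case in which nothing depends on the third coordinate. An $h\times h$ patch of the seed then carries $h$ copies of each planar chain, and the surrounding ball contains at most $Ch$ copies of each planar site. Theorem 1 gives $N(h)\le C\langle S(8h)^2\rangle h^{-4}\ln h$, where $S$ now counts sites in a disk. Thus $\tau\ge5-2D_f$ in two dimensions. For $D_f=1.5$ the bound is 2, slightly above the value 1.9 quoted in Ref.~\cite{SGH}.

\section{Diffusion-Limited Aggregation}
The inequality also holds for ordinary DLA on the cubic lattice. Now $u_k(z)$ is the probability that a random walk from $z$ never hits $A_k$. At step $k$, one interface site $y$ is added with probability proportional to $\nabla^2u_k(y)$. Parents and chains are defined as before.

\medskip\noindent
{\bf Theorem 2.} {\it There are positive constants $r_0$ and $a_3$ such that the following holds for every center $x$, every $r\ge r_0$, and every $K\ge1$. With probability at least $1-e^{-Kr}$, at every step $n$ at which $K$ disjoint chains cross $B(r)$, we have $S_n(4r)>a_3\sqrt K\,r^2/\sqrt\Lambda$.}

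\medskip
Steps 1--3 apply unchanged, except that $J_k$ no longer represents a deposit. The function $u_k$ is subharmonic and vanishes on $F_k$, so $u_k\le v_k$ and there is no delay term. By Eq.~(\ref{local}), given the past and given that the new site lies in $\Omega$, the probability that it is a prescribed site $y\in F_k$ is at most $C_1p_y$.

The rest is the path counting of Refs.~\cite{K87,LS}, applied to $K'$ paths at once. Put $M=a_3\sqrt K\,r^2/\sqrt\Lambda$, and number the particles that land in $\Omega$ in order of arrival. If the conclusion fails, there are $K'$ disjoint tails of $\ell$ sites that satisfy Eq.~(\ref{tails}) and are made of particles numbered at most $M$. The paths and the numbers of their particles can be chosen in at most
\[
\left\{Cr^36^\ell\,(eM/\ell)^\ell\right\}^{K'}\le(CM/\ell)^{K'\ell}
\]
ways.

Fix one choice. For each specified particle, divide the indicator that it lands at its specified site by the conditional probability of doing so, setting the ratio to zero if that probability vanishes. The product of these ratios has expectation at most one. On the event that all the landings occur and Eq.~(\ref{tails}) holds, the inequality of arithmetic and geometric means bounds the product of the conditional probabilities by
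\[
\left\{\frac{C\Lambda}{rK'\ell}\right\}^{K'\ell/2}.
\]
This is therefore also a bound on the probability of that event. Summing over the choices, we find that the probability of failure is at most
\[
\left(\frac{CM\sqrt\Lambda}{\sqrt K\,r^2}\right)^{K'\ell}=(Ca_3)^{K'\ell}.
\]
Since $K'\ell\ge Kr/32$, this is at most $e^{-Kr}$ for small $a_3$. Theorem 2 is proved.

The Borel--Cantelli lemma shows that, almost surely for all large integers $R$, the bound holds simultaneously for all centers $|x|\le R$, all integer radii $r\ge5\ln R$, all $K$, and all steps. For $K=1$ and a ball around the seed, it reduces to Lawler's bound \cite{La}. For many branches, it is stronger by at least a factor of order $\sqrt K$.

\section{Conclusions}
We have proved that $K$ disjoint branches of length $r$ require a mass of at least order $\sqrt K\,r^2/\sqrt{\ln r}$. The result holds in the three-dimensional coupled map lattice up to scales of order $1/u_0$, and with high probability in DLA. It gives $D_f\ge2$ and $\tau\ge6-2D_f$, so the reported values $D_f=2.25$ and $\tau=1.35$ cannot both persist in one pattern. Under the usual scaling assumptions, the number of long branches is also bounded by $f(D_f-1)$, and $\tau=2$ follows for a linear envelope if $f(D_f-1)=0$. We have not proved this last condition or the strict inequality $D_f>2$. The effects of surface tension and of a kinetic coefficient $c<1$ also remain open.

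\end{document}
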